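\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainThm}{Theorem \ref{main}}
\newtheorem*{treeCor}{Corollary \ref{tree}}
\newtheorem*{strongCor}{Corollary \ref{strong}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ev}[1]{\langle #1\rangle}

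\begin{document}

\title{Heegaard splittings and derived Bar-Natan skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first derived Bar-Natan skein module of every closed non-Haken 3-manifold other than $S^3$. It is the module of isotopy classes of Heegaard splittings, with stabilization acting as the handle element of the Frobenius algebra. In particular it determines the Heegaard genus, the number of splittings of each genus, and the number of stabilizations needed to identify them. In Haken manifolds the same module gives a complete isotopy invariant of strongly irreducible splittings.
\end{abstract}

\maketitle

\section{Introduction}
The Turaev-Viro invariants of 3-manifolds are assembled from spin networks, and an old aim of categorification \cite{CF94} is to replace such invariants by homology theories which see more topology. The local ingredients are known. Bar-Natan \cite{BN05} categorifies the Temperley-Lieb algebras using surfaces in a ball modulo local relations. Cooper and Krushkal \cite{CK12} lift spin networks to chain complexes over these categories, and Hogancamp \cite{H12} gives a calculus for the morphisms between them. Hogancamp, Rose and Wedrich \cite{HRW24} glue these pieces into the 2-dimensional layer of a categorified Turaev-Viro theory. They conjecture a 3-dimensional layer consisting of chain complexes, whose zeroth homology is the skein module of surfaces of Asaeda-Frohman \cite{AF07} and Kaiser \cite{K09}. In this paper we ask what such a complex knows about a closed 3-manifold.

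There is a canonical complex with this zeroth homology, namely the blob complex of Morrison and Walker \cite{MW12} for Bar-Natan's relations. Its 0-chains are surfaces, its 1-chains are local relations, its 2-chains are relations among relations, and so on. It is defined for any commutative Frobenius algebra $A$, free over a ring $\Bbbk$. We take the summand spanned by surfaces which bound mod 2, denote its homology by $Z_k(M)$, and call these groups the \emph{derived Bar-Natan skein modules}.

The module $Z_0(M)$ is spanned by incompressible surfaces \cite{AF07,K09}, so it cannot tell non-Haken manifolds apart. We show that $Z_1(M)$ carries their Heegaard theory. A Heegaard surface can be reduced to a scalar inside either of its handlebodies, and the difference of the two reductions is a 1-cycle. This gives a \emph{sweepout map}
\[
\sigma:\cH(M)\rightarrow Z_1(M).
\]
Here $\cH(M)$ is generated by isotopy classes of co-oriented Heegaard surfaces labelled by elements of $A$, with two relations: reversing the co-orientation changes the sign, and stabilizing multiplies the label by the handle element of $A$. Let $\cI(M)$ be the submodule generated by the splittings which are amalgamated along an incompressible surface (definition \ref{moduleDef}).

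\begin{mainThm}
Let $M\neq S^3$ be a closed, connected, orientable, irreducible 3-manifold. Then $\ker\sigma\subset\cI(M)$. If $M$ is non-Haken, then $Z_0(M)=\Bbbk$ and $\sigma$ is an isomorphism
\[
\cH(M)\cong Z_1(M).
\]
\end{mainThm}

The statement is most concrete for Bar-Natan's deformation of Khovanov homology in characteristic two, where the modules carry a $q$-grading.

\begin{treeCor}
Let $M\neq S^3$ be non-Haken, $\Bbbk=\F_2[h]$, and $A=\Bbbk[x]/(x^2-hx)$. Then $Z_1(M)$ is a finitely generated graded $\F_2[h]$-module, and
\begin{enumerate}
\item its lowest degree is $2g(M)-2$, where $g(M)$ is the Heegaard genus;
\item its Poincar\'e series is $(1+q^2)\sum_g n_gq^{2g-2}$, where $n_g$ is the number of isotopy classes of Heegaard surfaces of genus $g$;
\item its torsion is killed by $h^k$ if and only if any two Heegaard surfaces of equal genus become isotopic after $k$ stabilizations.
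\end{enumerate}
\end{treeCor}

Without the non-Haken hypothesis we still obtain

\begin{strongCor}
Let $M$ be as in theorem \ref{main}, $\Bbbk=\F_2$, and $A=\F_2[x]/(x^2)$. The sweepout classes of pairwise non-isotopic strongly irreducible Heegaard surfaces are linearly independent. In particular, two such surfaces are isotopic if and only if their classes in $Z_1(M)$ agree.
\end{strongCor}

The proof goes as follows:
\begin{enumerate}
\item Filter the blob complex by the complexity of the surface. The contribution of a surface $S$ is governed by the simplicial complex of balls which contain an essential curve of $S$ (proposition \ref{graded}).
\item Show that this complex is contractible unless $S$ is, apart from spheres, a Heegaard surface, or $S$ misses an incompressible surface (proposition \ref{contractible}). For non-Haken $M$ this proves that $\sigma$ is onto.
\item Construct a cocycle which recovers a splitting from its sweepout. The obstructions come from weak reductions, and they vanish by an argument of Casson and Gordon (lemma \ref{weakLemma}).
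\end{enumerate}

The closest earlier work on the skein theoretic side is Kaiser's presentation of $Z_0$ \cite{K09,K22}, in which Heegaard splittings of bordisms between incompressible surfaces supply the relations. We know of no published computation of $Z_1$ for a closed 3-manifold. Step (2) is a version for balls of Bachman's theorem \cite{B10} that a topologically minimal surface in a closed non-Haken manifold is a Heegaard surface or lies in a ball, and we borrow his idea of shrinking compressing disks in families. The use of parallel copies to avoid parametrized transversality is in the spirit of \cite{GRW14}, and the surgery arguments are in the style of \cite{Ha95}.

We remark on what is not done here. We do not compute $Z_k$ for $k\geq 2$, nor all of $Z_1$ for Haken manifolds. We also do not compare the blob complex with the dg categories of \cite{HRW24}. Only the definition in section \ref{blobSection} is used.

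\textbf{Organization of the paper.} Section \ref{catSection} defines $Z_k(M)$ and $\cH(M)$. Section \ref{ballSection} carries out steps (1) and (2), and section \ref{sweepSection} constructs $\sigma$. Section \ref{cocycleSection} constructs the cocycle and proves the results above. The cut-and-paste arguments are collected in the appendix (section \ref{appendix}).

\section{The two modules}\label{catSection}
We work in the smooth category. Throughout, $M$ is closed, connected, orientable and irreducible, and $M\neq S^3$, so that $\pi_1(M)\neq 1$. An \emph{incompressible surface} is closed, connected, orientable, of positive genus, and $\pi_1$-injective. We call $M$ \emph{non-Haken} if it contains none. A simple closed curve in a surface is \emph{essential} if it bounds no disk in that surface.

\subsection{Surfaces in a ball}
Fix a commutative ring $\Bbbk$ and a commutative Frobenius algebra $A$ with trace $\e$, finite basis $\{e_i\}$, and dual basis $\{e^i\}$. The \emph{handle element} is $\eta=\sum e_ie^i$.

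A \emph{labelled surface} is a compact surface with finitely many interior points labelled by basis elements. Other labels are interpreted by linearity. The TQFT of $A$ assigns to an orientable labelled surface with boundary $\gamma$ an element of $A^{\otimes\pi_0(\gamma)}$. For a closed surface $S$ this is a scalar $\ev{S}$. A component of genus $g$ whose labels have product $a$ contributes the factor $\e(\eta^ga)$.

A \emph{local relation} in a ball $B$ is a linear combination of properly embedded labelled surfaces in $B$, all with the same boundary, whose TQFT value is zero. Boundary conditions are understood to include the jet of the surface, so that gluing is smooth. Isotopy, merging of labels, evaluation of spheres, and neck-cutting are all local relations. For $A=\Z[\alpha,x]/(x^2-\alpha)$, surfaces in $D^2\times[0,1]$ modulo local relations are the morphisms used in \cite{CK12,H12}.

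\subsection{The blob complex}\label{blobSection}
Let $N\subset M$ be open. Let $C_0(N)$ be the free $\Bbbk$-module on the closed labelled surfaces embedded in $N$ which bound mod 2. Such surfaces are orientable. We do not identify isotopic surfaces.

Say $S$ is \emph{transverse} to a closed ball $B$ if it is transverse to $\partial B$ and has no labels there. For each ball and each boundary condition, fix a system of disjoint spanning disks with one marked point on each. Say $S$ is \emph{standard} in $B$ if $S\cap B$ is this system, with labels exactly at the marked points. For $S$ transverse to $B$, let $p_BS$ be the unique combination of surfaces standard in $B$ which differs from $S$ by a local relation in $B$. Its terms have the same underlying surface, which we denote by $S_B$. Put
\[
R_B:=\ker p_B\subset C_0(N).
\]
This is the span of the local relations in $B$, and does not depend on the choices. The idempotents $p_B$ and $p_{B'}$ commute if $B$ and $B'$ are disjoint, and $p_Bp_{B'}=p_B$ if $B'\subset\operatorname{int}B$.

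\begin{definition}
A \emph{configuration} is a finite set of balls in $N$, any two of which are disjoint or strictly nested. Put
\[
C_k(N):=\bigoplus R_{B_1}\cap\dots\cap R_{B_k},
\]
the sum being over configurations of $k$ balls. We write elements as symbols $(B_1,\dots,B_k;f)$, alternating in the balls, and set
\[
\partial(B_1,\dots,B_k;f)=\sum_i(-1)^{i-1}(B_1,\dots,\widehat{B_i},\dots,B_k;f).
\]
Let $Z_k(N)$ be the homology of $C(N)$.
\end{definition}

This is the blob complex of \cite{MW12}, with blobs taken to be embedded balls with disjoint boundaries. Note that $\ev{\ }$ vanishes on $\partial C_1(N)$. If $A$ is graded and $\e$ has degree $-2$, then $C(N)$ is graded by $-\chi(S)$ plus the degrees of the labels.

\begin{notation}
For an ordered configuration $\beta$ and a surface $S$ transverse to it, put
\[
[\beta;S]:=\Big(\beta;\ \prod_{B\in\beta\text{ innermost}}(1-p_B)\,S\Big),
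\]
and extend linearly in $S$. This is zero if $S$ is standard in an innermost ball. The remaining elements $[\beta;S]$ form a basis of $C(N)$.
\end{notation}

\subsection{The Heegaard module}
A Heegaard surface $\Sigma\subset M$ bounds two handlebodies $V$ and $W$, which we call its \emph{sides}. A \emph{weak reduction} is a pair $(\cD,\cE)$ of nonempty systems of compressing disks, $\cD$ in $V$ and $\cE$ in $W$, all mutually disjoint. If there is none, $\Sigma$ is \emph{strongly irreducible}. We call $\Sigma$ \emph{amalgamated} if compressing it along some weak reduction gives a surface with a component which is incompressible in $M$.

\begin{definition}\label{moduleDef}
Take one copy of $A$ for each isotopy class of pairs $(\Sigma,V)$, and write its elements as $\{\Sigma,V;a\}$. Let $\cH(M)$ be the direct sum of these copies modulo
\[
\{\Sigma,W;a\}=-\{\Sigma,V;a\},\qquad \{\Sigma^+,V^+;a\}=\{\Sigma,V;\eta a\},
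\]
where $(\Sigma^+,V^+)$ is the stabilization of $(\Sigma,V)$. Let $\cI(M)$ be the span of the elements $\{\Sigma,V;a\}$ with $\Sigma$ amalgamated.
\end{definition}

\section{Essential balls}\label{ballSection}
In this section $N$ is either $M$ or an \emph{open handlebody}, that is, an open subset of $M$ diffeomorphic to the interior of a handlebody. Since $N$ is irreducible and is not $S^3$, we have:
\begin{itemize}
\item[($\ast$)] Two balls in $N$ with disjoint boundaries are disjoint or nested. A compact punctured 3-sphere in $N$ lies in a ball bounded by one of its boundary spheres.
\end{itemize}

\subsection{The complexity filtration}
Let $S^\circ$ be the union of the components of $S$ which are not spheres. The \emph{complexity} $c(S)$ is the sum of $2g-1$ over the components of $S^\circ$, where $g$ is the genus.

\begin{definition}
A ball $B$ transverse to $S$ is \emph{essential} if it contains an essential curve of $S$. A surface $S$ is \emph{confined} if it is disjoint from some incompressible surface in $N$. It is \emph{of Heegaard type} if $N=M$ and $S^\circ$ is a Heegaard surface. In the last case we put $\{S,V\}:=\{S^\circ,V;a\}$, where $a$ is the product of the labels on $S^\circ$ and the values of the spheres of $S$.
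\end{definition}

\begin{lemma}\label{complexity}
We have $c(S_B)\leq c(S)$, with equality if and only if $B$ is inessential. If $S$ is confined then so is $S_B$. If $B$ is inessential, then moreover:
\begin{enumerate}
\item $S^\circ$ and $S_B^\circ$ share a subsurface $P$ whose complement in each is a union of disks.
\item A ball disjoint from $B$, or containing it, is essential for $S$ if and only if it is essential for $S_B$.
\item If $S_B$ is confined then so is $S$.
\item If one of $S^\circ,S_B^\circ$ is a Heegaard surface of $M$, then the two are isotopic relative to $P$, in $M$ and in any open handlebody containing $S\cup B$. Matching their sides along $P$, we have $\{p_BS,V\}=\{S,V\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Abstractly, $S_B$ is obtained by cutting $S$ along $S\cap\partial B$, capping with disks, and discarding the pieces from inside $B$. Cutting along an essential circle lowers $c$, and no step raises it. If all the circles are inessential, then each component of $S^\circ$ has exactly one piece of positive genus, and the rest of that component consists of disks. If one of these pieces lies in $B$, then $B$ is essential and $c$ drops. Otherwise $B$ is inessential, $c$ is unchanged, and the union $P$ of these pieces satisfies (1).

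Suppose an incompressible surface $T$ misses $S$. Replace $T\cap B$ by disks missing the disks of $S_B$. Since $B$ is inessential for $T$, one component of the result agrees with $T$ outside of disks, and so it is incompressible. Thus $S_B$ is confined.

For (2), if $B'\supset B$ then $(S_B)_{B'}=S_{B'}$, and we compare complexities. If $B'$ is disjoint from $B$, note that a curve outside $B$ is essential in either surface exactly when it lies in $P$ and is essential after capping off $P$.

For (3), an incompressible surface missing $P$ meets $S$ only in disks and spheres. It can be surgered off $S$ along innermost disks.

For (4), $P$ carries $\pi_1(M)\neq1$, so $P$ lies in no ball. Its exterior is therefore irreducible, whether taken in $M$ or in an open handlebody. Two systems of disks with the same boundary in an irreducible manifold are isotopic relative to the boundary. Finally, cutting an inessential neck and evaluating the resulting sphere preserves the product of the labels, since $\sum\e(be_i)e^i=b$.
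\end{proof}

Let $F_cC(N)$ be spanned by the $[\beta;S]$ with $c(S)\leq c$. The surfaces in $\partial[\beta;S]$ are obtained from $S$ by applying operators $p_B$, so this is a subcomplex. Put $G_c:=F_cC/F_{c-1}C$. By lemma \ref{complexity}, for $c>0$ this is the direct sum of three subcomplexes, spanned by the confined surfaces, the surfaces of Heegaard type, and the rest.

\subsection{The complex of essential balls}
\begin{definition}
Let $K_N(S)$ be the simplicial complex whose vertices are the essential balls for $S$ in $N$, and whose simplices are the finite sets with pairwise disjoint boundaries. If $\beta$ is a configuration of inessential balls, let $K_N(S;\beta)$ be the full subcomplex on the vertices whose boundaries miss the balls of $\beta$. We omit $N$ when $N=M$.
\end{definition}

\begin{proposition}\label{graded}
Let $c>0$, and filter $G_c$ by the number of inessential balls. The associated graded complex is the sum of augmented simplicial chain complexes
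\[
\bigoplus\widetilde C_{\bullet-1-|\beta|}\big(K_N(S;\beta);\Bbbk\big),
\]
taken over the basis elements $[\beta;S]$ with $c(S)=c$ and all balls of $\beta$ inessential.
\end{proposition}
\begin{proof}
A ball inside an inessential ball is inessential, and $S$ is never standard in an essential ball. So by ($\ast$), a basis element of $G_c$ amounts to an element $[\beta;S]$ as in the statement together with a possibly empty simplex of $K_N(S;\beta)$. Modulo $F_{c-1}C$, the factor $1-p_B$ of an essential ball acts as the identity. Hence the terms of $\partial$ which erase an essential ball give the simplicial boundary. By lemma \ref{complexity}(2), the other terms have fewer inessential balls.
\end{proof}

A \emph{thin ball} is a regular neighborhood of a compressing disk of $S$ which meets $S$ in a single annulus. Thin balls are essential.

\begin{proposition}\label{contractible}
Suppose $c(S)>0$, and $S$ is neither confined nor of Heegaard type. Then $K_N(S)$ is contractible, and the summand of $G_c$ spanned by such surfaces is acyclic.
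\end{proposition}
\begin{proof}
The first assertion and lemmas \ref{complexity} and \ref{avoid} show that each $K_N(S;\beta)$ is acyclic, and then the second assertion follows from proposition \ref{graded}. For the first, by lemma \ref{thin} we may assume that no essential ball has boundary disjoint from $S$, and hence that $N\setminus S^\circ$ is irreducible. We must contract a given finite subcomplex $L$, say of dimension at most $d$.

\textbf{Step 1.} Some complementary region of $S^\circ$ is not a handlebody. For $N=M$ this is because $S^\circ$ is not a Heegaard surface, and for an open handlebody the outer region has disconnected boundary. Compressing the boundary of this region as far as possible gives a surface $T$ which is incompressible in $N\setminus S^\circ$. We may take it to miss the spheres of $S$. Since $S$ is not confined, $T$ has a compressing disk $X$ in $N$.

Every compressing disk of $T$ which is transverse to $S$ contains an essential circle of $S$, since otherwise it could be surgered off $S^\circ$. So a neighborhood of any such disk is an essential ball. In particular $K_N(S)$ is nonempty.

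\textbf{Step 2.} By lemma \ref{thin} we may assume that the vertices $v$ of $L$ map to thin balls $B_v$ about disks $D_v$, with adjacent ones disjoint. If some $D_v$ meets $T$, then a circle innermost on $D_v$ bounds a disk in $T$. Among all disks in $T$ bounded by circles of any of the $D_v\cap T$, choose a minimal one, belonging say to $D_u$. It misses the disks adjacent to $D_u$. Surger $D_u$ along it and push the result off $D_u$. This changes the map of $L$ by a homotopy and removes a circle. We may therefore assume that every $B_v$ misses $T$.

\textbf{Step 3.} Choose a product $X\times[0,1]$ of compressing disks for $T$, so thin that it contains no $B_v$. For each $v$ choose a flow $\theta_v^s$ supported near $B_v$ such that $\theta^1_v(B_v)$ misses $X\times[0,1]$. The supports may be taken disjoint from $T$, and from each other for adjacent vertices.

Write points of the cone $CL$ as $y=\sum y_vv$, with $\sum y_v\leq 1$ and support a simplex of $L$. Put
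\[
\theta_y:=\prod_v\theta_v^{\min(1,\,(2d+2)y_v)}.
\]
This is a continuous family of diffeomorphisms fixing $T$. The set $\theta_y^{-1}(X\times[0,1])$ misses $B_v$ whenever $y_v\geq 1/(2d+2)$.

\textbf{Step 4.} Take an iterated barycentric subdivision of $CL$. Its vertices $w$ have colors $j(w)\in\{0,\dots,d+1\}$, with adjacent vertices colored differently. Put
\[
X_w:=\theta_w^{-1}\big(X\times\{j(w)/(d+1)\}\big).
\]
If the subdivision is fine enough, then by uniform continuity $X_w$ and $X_{w'}$ are disjoint for adjacent $w,w'$. Perturb these disks to be transverse to $S$. By step 1, small neighborhoods of them define a simplicial map $CL\rightarrow K_N(S)$.

For $w\in L$ let $v(w)$ be a vertex with largest coordinate in $w$, so that $w_{v(w)}\geq 1/(d+1)$. Then $w\mapsto B_{v(w)}$ is a simplicial approximation of the given map. On each small simplex of $L$, all of the $X_w$ miss all of the $B_{v(w')}$, by step 3. So the two maps on $L$ are contiguous, and the given one is null-homotopic.
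\end{proof}

\subsection{Spheres and handlebodies}
\begin{proposition}\label{spheres}
We have $H_0(F_0C(N))=\Bbbk$, generated by $\emptyset$, and $H_1(F_0C(N))=0$.
\end{proposition}
\begin{proof}
If $O$ is an open ball, then $F_0C(O)$ has homology $\Bbbk$, in degree zero. Indeed, a cycle of positive degree, or a 0-chain killed by $\ev{\ }$, is the boundary of the chain obtained by adjoining a ball which encloses everything. By the K\"unneth formula the same holds when $O$ is a finite disjoint union of open balls. Call a chain \emph{local} if it lies in $F_0C(O)$ for such an $O$.

A union of spheres $S$ lies in such an $O$, so there is a local chain $\rho(S)$ with boundary $S-\ev{S}\emptyset$. This computes $H_0$. Any $O$ containing $S$ contains a neighborhood of the balls bounded by $S$, so $\rho(S)$ is well defined modulo boundaries. A local 1-chain $b$ is homologous to $\rho(\partial b)$. It therefore suffices to show that every 1-chain is homologous to a sum of local ones.

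Consider $(B;f)$, where the terms of $f$ agree outside $B$ up to labels. We induct on the number of circles in which they meet $\partial B$. If there are none, the chain is local by ($\ast$). Otherwise take an innermost disk on a sphere parallel to $\partial B$ and just outside it, and let $B'$ be a small neighborhood of this disk. The boundary of $(B,B';(1-p_{B'})f)$ shows that $(B;f)$ is homologous to
\[
[B';f]+(B;p_{B'}f).
\]
For each term $S$ of $f$, a neighborhood of $S\cup B'$ is a union of punctured 3-spheres, so $[B';S]$ is local by ($\ast$). In the second summand, the part of the surface outside $B$ has a disk component. By ($\ast$), the union of $B$ and a neighborhood of this disk lies in a ball $B''$ whose boundary carries fewer circles. The boundary of $(B,B'';p_{B'}f)$ allows us to replace $B$ by $B''$.
\end{proof}

In an open handlebody no surface is confined or of Heegaard type. So propositions \ref{contractible} and \ref{spheres} give

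\begin{corollary}\label{handlebody}
Let $U$ be an open handlebody and $f\in F_cC_0(U)$. There is a chain $\rho_U(f)\in F_cC_1(U)$ with boundary $f-\ev{f}\emptyset$, and it is unique modulo $\partial F_cC_2(U)$.\qed
\end{corollary}

\section{Sweepouts}\label{sweepSection}
Let $S$ be of Heegaard type, with sides $V$ and $W$. A \emph{$V$-ball} is a thin ball about a disk in $V$, and similarly for $W$. A $V$-ball contains no compressing disk of $W$, so a $V$-ball and a $W$-ball which are adjacent in $K(S)$ are disjoint.

\begin{lemma}\label{sides}
Let $S$ be of Heegaard type.
\begin{enumerate}
\item An open handlebody $U\supset S$ contains exactly one side, say $V$. Modulo boundaries in the same filtration level, $\rho_U(S)$ depends only on $V$. So does $\rho_U(p_DS)$, if $D\subset U$ is a $V$-ball. We denote these by $\rho_V(S)$ and $\rho_V(p_DS)$.
\item Let $Y$ be a ball in which $S$ is standard, or a union of pairwise adjacent $V$-balls. Then some open handlebody contains $V\cup S\cup Y$.
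\end{enumerate}
\end{lemma}
\begin{proof}
(1) The surface $S^\circ$ bounds a compact region in $U$, and $U\neq M$. Also $U$ contains the balls bounded by the spheres of $S$. The union of these balls with $V$, or with $V\cup D$, is a disjoint union of handlebodies. Applying corollary \ref{handlebody} to them one at a time gives a chain with the required boundary in an arbitrarily small neighborhood of this union. Such a chain serves for any two choices of $U$.

(2) It suffices to find a spine of $W$ missing $S\cup Y$, and to take its complement. A spine can be chosen to miss the balls bounded by the spheres. A $V$-ball meets $W$ in a collar of an annulus. A ball in which $S$ is standard is cut by $S$ into regular neighborhoods of trees with ends on $S$. In either case the spine can be moved off $Y$ by general position.
\end{proof}

\begin{definition}
The \emph{sweepout} of $(S,V)$ is the cycle
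\[
\sigma(S,V):=\rho_V(S)-\rho_W(S).
\]
Its class in $H_1(F_{c(S)}C(M))$ is well defined.
\end{definition}

\begin{proposition}
There is a linear map $\sigma:\cH(M)\rightarrow Z_1(M)$ sending $\{S,V\}$ to $\sigma(S,V)$ for every $S$ of Heegaard type.
\end{proposition}
\begin{proof}
Exchanging the sides changes the sign. Choose open handlebodies $U\supset V\cup S$ and $U'\supset W\cup S$. By corollary \ref{handlebody}, the map $f\mapsto\rho_U(f)-\rho_{U'}(f)$ descends to a map $Z_0(U\cap U')\rightarrow Z_1(M)$. So the class of $\sigma(S,V)$ respects local relations in $U\cap U'$. These allow us to evaluate the spheres, to move and merge labels, to perform a small isotopy, and to replace a small trivial handle by the label $\eta$. Any isotopy is a composite of small ones, and the proposition follows.
\end{proof}

\begin{proposition}\label{onto}
If $M$ is non-Haken, then $Z_0(M)=\Bbbk$ and $\sigma$ is onto.
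\end{proposition}
\begin{proof}
No surface is confined. Let $c>0$. The complexes $K(S;\beta)$ are nonempty by proposition \ref{contractible}, the existence of thin balls for Heegaard surfaces, and lemma \ref{avoid}. So by propositions \ref{graded} and \ref{contractible}, $H_0(G_c)=0$, and $H_1(G_c)$ is a quotient of $\bigoplus\widetilde H_0(K(S))$, summed over $S$ of Heegaard type.

By lemmas \ref{thin} and \ref{sameSide}, the group $\widetilde H_0(K(S))$ is generated by $[D;S]-[E;S]$, for any $V$-ball $D$ and any $W$-ball $E$. This is the image of $\sigma(S,V)$, because we may take $\rho_V(S)=[D;S]+\rho_V(p_DS)$, and likewise for $W$. Now induct on $c$, starting from proposition \ref{spheres}.
\end{proof}

\section{Recovering a splitting from its sweepout}\label{cocycleSection}
In this section $C=C(M)$ and $\overline\cH=\cH(M)/\cI(M)$. Our goal is

\begin{proposition}\label{cocycle}
There is a linear map $\Phi:C_1\rightarrow\overline\cH$ such that
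\begin{itemize}
\item[(a)] $\Phi$ vanishes on $\partial C_2$;
\item[(b)] $\Phi[B;S]=0$ if $S$ is confined;
\item[(c)] $\Phi(\sigma(S,V))=\{S,V\}$ if $S$ is of Heegaard type.
\end{itemize}
\end{proposition}

We construct $\Phi$ on $F_cC_1$ by induction, starting with $\Phi=0$ on $F_0C_1$. Fix $c>0$, and assume $\Phi$ has been defined on $F_{c-1}C_1$ and has these properties within $F_{c-1}C$. The symbol $\equiv$ denotes equality modulo $\partial F_{c-1}C_2$.

\subsection{Weak reductions}
Let $S$ be of Heegaard type with $c(S)=c$. For an edge $(B,B')$ of $K(S)$, define $\omega(B,B')\in F_{c-1}C_1$ by
\[
\partial[B,B';S]=[B';S]-[B;S]+\omega(B,B').
\]
From $\partial^2=0$ we obtain $\partial\omega(B,B')=p_{B'}S-p_BS$, and on each 2-simplex
\begin{equation}\label{triangle}
\omega(B,B')+\omega(B',B'')\equiv\omega(B,B'').
\end{equation}
If an open handlebody $U$ contains $S\cup B\cup B'$, then corollary \ref{handlebody} gives
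\begin{equation}\label{inside}
\omega(B,B')\equiv\rho_U(p_{B'}S)-\rho_U(p_BS).
\end{equation}
By lemma \ref{sides} this applies to adjacent thin balls on the same side. For a $V$-ball $D$ and a disjoint $W$-ball $E$ we have instead a cycle
\[
z(D,E):=\rho_V(p_DS)+\omega(D,E)-\rho_W(p_ES)\in F_{c-1}C_1.
\]

\begin{lemma}\label{weakLemma}
$\Phi(z(D,E))=\{S,V\}$.
\end{lemma}
\begin{proof}
If $E,E'$ are adjacent $W$-balls disjoint from $D$, then $z(D,E)\equiv z(D,E')$ by equations \ref{triangle} and \ref{inside}. By lemma \ref{sameSide} the same holds for any two $W$-balls disjoint from $D$, and symmetrically when we change $D$.

In particular the class of $z$ depends only on the boundaries of the two disks, so we are free to move disks off the spheres and labels of $S$. The class is the same for all pairs of disks taken from one weak reduction of $S^\circ$, and for any two weak reductions which share a disk. Lemma \ref{CG} now leaves two cases.

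\textbf{Case 1.} The balls $D,E$ lie in a ball $B$ whose boundary meets $S$ in one essential circle. Then $S_B^\circ$ is a Heegaard surface, say with sides $V',W'$. Let $k$ be the genus of $S^\circ\cap B$. Heegaard splittings of $S^3$ are standard \cite{W68}, so $(S^\circ,V)$ is the $k$-fold stabilization of $(S_B^\circ,V')$. The operator $p_B$ replaces these $k$ handles by $\eta^k$, so $\{p_BS,V'\}=\{S,V\}$.

By lemma \ref{sides}(2), some open handlebody contains $V'\cup S_B\cup B$, and hence contains $V\cup S$. The same is true for $W$. Equations \ref{triangle} and \ref{inside} give
\[
z(D,E)\equiv\big(\rho_V(p_DS)+\omega(D,B)\big)-\big(\rho_W(p_ES)+\omega(E,B)\big)\equiv\sigma(p_BS,V').
\]
Since $c(S_B)<c$, property (c) finishes this case.

\textbf{Case 2.} The balls $D,E$ belong to a weak reduction $(\cD,\cE)$ which produces an incompressible component $T$. Then $\{S,V\}=0$ in $\overline\cH$. Regard $\cD,\cE$ as sets of disjoint thin balls. For a set $J=\{B_1,\dots,B_m\}$ of disjoint balls, put $p_J=\prod p_{B_i}$ and
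\[
\tau_J(f):=\sum_i[B_i;p_{B_{i-1}}\cdots p_{B_1}f],
\]
so that $\partial\tau_J(f)=f-p_Jf$. For $f\in F_{c-1}C_0$, transposing two consecutive balls changes $\tau_J(f)$ by an element of $\partial F_{c-1}C_2$. Taking $J=\cD\cup\cE$, we get
\[
\omega(D,E)=[D;p_ES]-[E;p_DS]\equiv\tau_{J\setminus E}(p_ES)-\tau_{J\setminus D}(p_DS).
\]
Choose open handlebodies $U\supset V\cup S\cup\cD$ and $U'\supset W\cup S\cup\cE$. Then $\rho_V(p_DS)\equiv\tau_{\cD\setminus D}(p_DS)+\rho_U(p_\cD S)$, and similarly for $W$. Therefore
\[
z(D,E)\equiv\rho_U(p_\cD S)-\tau_\cE(p_\cD S)+\tau_\cD(p_\cE S)-\rho_{U'}(p_\cE S).
\]
As in lemma \ref{sides}(1), the first term can be chosen near the handlebodies obtained by cutting $V$ along $\cD$ and the balls bounded by the spheres. So, up to isotopy and spheres, every surface in the first two terms lies in $(V\setminus\cD)\cup\cE$. This region has $T$ in its boundary, so it misses a parallel copy of $T$. These surfaces are therefore confined. By symmetry so are those in the last two terms, and $\Phi(z(D,E))=0$ by (b).
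\end{proof}

\subsection{Construction of the cocycle}
\begin{proof}[Proof of proposition \ref{cocycle}]
We extend $\Phi$ over the three summands of $G_c$ separately. On confined surfaces extend by zero. This respects (a), because the operators $p_B$ preserve confined surfaces. The summand of proposition \ref{contractible} is an acyclic complex of free modules which is bounded below. It is therefore contractible, and any cocycle extends over it. It remains to define $\Phi[B;S]$ for $S$ of Heegaard type with $c(S)=c$.

For each such $S$ choose elements $\psi(S,V),\psi(S,W)\in\overline\cH$ with
\[
\psi(S,V)-\psi(S,W)=\{S,V\},
\]
and extend $\psi$ linearly.

\textbf{Step 1: essential balls.} For a $V$-ball $D$ put
\[
\Phi[D;S]:=\psi(S,V)-\Phi(\rho_V(p_DS)),
\]
and likewise for $W$-balls. Condition (a) on an edge of $K(S)$ reads
\begin{equation}\label{edge}
\Phi[B';S]-\Phi[B;S]+\Phi(\omega(B,B'))=0.
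\end{equation}
For two thin balls on the same side this follows from equation \ref{inside}. For thin balls on opposite sides it is lemma \ref{weakLemma}.

By equation \ref{triangle}, $\Phi\circ\omega$ is a 1-cocycle on $K(S)$. By lemma \ref{thin}, every vertex is connected to a thin one, and every path between thin vertices is homotopic to a path of thin vertices. So $\Phi[B;S]$ extends uniquely to all essential $B$ in such a way that equation \ref{edge} holds.

If $U$ is an open handlebody containing $V\cup S$ and an essential ball $B$, we claim that
\begin{equation}\label{potential}
\Phi[B;S]=\psi(S,V)-\Phi(\rho_U(p_BS)).
\end{equation}
By equations \ref{inside} and \ref{edge}, the difference of the two sides is constant along edges of $K_U(S)$. This complex is connected by proposition \ref{contractible}, and the difference vanishes on $V$-balls.

\textbf{Step 2: inessential balls.} For $B$ inessential put
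\[
\Phi[B;S]:=\psi(S,V)-\psi(p_BS,V),
\]
matching sides as in lemma \ref{complexity}(4). By that lemma, the value is unchanged if $V$ is replaced by $W$. Suppose $B,B'$ are both inessential and $[B,B';S]=(B,B';f)$. All terms of $f$ agree outside of disks and spheres, so their sides are matched consistently. Then $\Phi(B;f)=\psi(f,V)=\Phi(B';f)$, and (a) holds for this element.

\textbf{Step 3: one ball of each kind.} Fix an inessential ball $B$. For a vertex $B'$ of $K(S;B)$, put $\kappa(B'):=\Phi(\partial[B,B';S])$. We must show $\kappa=0$. For an edge $(B',B'')$, the boundary of $[B,B',B'';S]$ is $[B,B';S]-[B,B'';S]$ plus elements for which (a) is already known. So $\kappa$ is constant on the components of $K(S;B)$.

By lemmas \ref{sides}(2) and \ref{complexity}(4), there is an open handlebody $U$ containing $S\cup B$ and the side $V$ of both $S$ and $S_B$. Define a functional on the surfaces in question by $\psi(-,V)$ in complexity $c$, and by $\Phi\circ\rho_U$ in lower complexity. If $B'\subset U$, then on each term of $\partial[B,B';S]$ the map $\Phi$ is this functional composed with $\partial$. This follows from equation \ref{potential}, step 2, and corollary \ref{handlebody}. Hence $\kappa$ vanishes on $K_U(S;B)$. Similarly it vanishes on $K_{U'}(S;B)$, for a handlebody $U'$ on the side $W$.

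It remains to see that these two complexes meet every component of $K(S;B)$. They are nonempty by lemma \ref{avoid}. Since $K_U(S_B)$ and $K_{U'}(S_B)$ are connected, their vertices are joined in $K(S_B)$ to a $V$-ball and a $W$-ball, respectively. By lemmas \ref{thin} and \ref{sameSide} this accounts for all components of $K(S_B)$. Finally, $\pi_0K(S;B)\rightarrow\pi_0K(S_B)$ is injective by lemma \ref{avoid}. This proves (a).

\textbf{Step 4: the value on a sweepout.} Taking $\rho_V(S)=[D;S]+\rho_V(p_DS)$, we find $\Phi(\rho_V(S))=\psi(S,V)$. Likewise $\Phi(\rho_W(S))=\psi(S,W)$. This gives (c) and completes the induction.
\end{proof}

\subsection{The main theorem and some computations}
\begin{theorem}\label{main}
We have $\ker\sigma\subset\cI(M)$. If $M$ is non-Haken, then $Z_0(M)=\Bbbk$ and $\sigma:\cH(M)\rightarrow Z_1(M)$ is an isomorphism.
\end{theorem}
\begin{proof}
By proposition \ref{cocycle}, $\Phi$ induces a map $Z_1(M)\rightarrow\cH(M)/\cI(M)$ whose composite with $\sigma$ is the projection. If $M$ is non-Haken then $\cI(M)=0$, and proposition \ref{onto} gives the rest.
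\end{proof}

In the next two statements $\e(1)=0$ and $\e(x)=1$, and $x$ and $h$ have degree 2.

\begin{corollary}\label{tree}
Let $M$ be non-Haken, $\Bbbk=\F_2[h]$, and $A=\Bbbk[x]/(x^2-hx)$. Then $Z_1(M)$ is finitely generated, its lowest degree is $2g(M)-2$, and its Poincar\'e series is $(1+q^2)\sum_gn_gq^{2g-2}$. Its torsion is killed by $h^k$ if and only if any two Heegaard surfaces of equal genus become isotopic after $k$ stabilizations.
\end{corollary}
\begin{proof}
Here $\eta=h$ and $A=\Bbbk\oplus\Bbbk x$. So $\cH(M)$ has an $\F_2$-basis consisting of two elements, of degrees $2g-2$ and $2g$, for each isotopy class of Heegaard surfaces of genus $g$. Multiplication by $h$ is stabilization. A non-Haken manifold has finitely many unstabilized splittings \cite{L06}, which gives finite generation. Any two splittings have a common stabilization, by the Reidemeister-Singer theorem. So the torsion is spanned by the differences of surfaces with the same genus and the same label.
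\end{proof}

\begin{corollary}\label{strong}
Let $\Bbbk=\F_2$ and $A=\F_2[x]/(x^2)$. The sweepout classes, with labels $1$ and $x$, of pairwise non-isotopic strongly irreducible Heegaard surfaces are linearly independent in $Z_1(M)$.
\end{corollary}
\begin{proof}
Here $\eta=0$, so $\cH(M)/\cI(M)$ is a sum of copies of $A$ indexed by the Heegaard surfaces which are neither stabilized nor amalgamated. Since $M\neq S^3$, these include the strongly irreducible ones.
\end{proof}

\begin{example}
A lens space has a unique Heegaard surface of each positive genus \cite{BO83}. In the setting of corollary \ref{tree}, its module $Z_1$ is therefore free on two generators, of degrees 0 and 2.
\end{example}

\begin{example}
Take $A=\Bbbk=\Z$ with $\e(1)=1$, so that all surfaces in a ball with the same boundary are identified. Then $\eta=1$, and $Z_1(M)=\Z/2$ for non-Haken $M$. This agrees with the fundamental group of the space of mod 2 cycles of codimension one \cite{A62}, which is also generated by a sweepout.
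\end{example}

\section{Appendix: surgery lemmas}\label{appendix}
\subsection{Simplifying balls}
Let $N$ be as in section \ref{ballSection}.

\begin{lemma}\label{thin}
If some essential ball has boundary disjoint from $S$, then $K_N(S)$ is contractible. Otherwise, and in particular if $S$ is of Heegaard type:
\begin{enumerate}
\item $N\setminus S^\circ$ is irreducible.
\item The inclusion of a finite subcomplex $L\subset K_N(S)$ is homotopic to a simplicial map which sends vertices to thin balls, and adjacent vertices to disjoint balls. During the homotopy, thin vertices move along paths of thin vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
We change the map of $L$ one vertex at a time. If the boundary of the new ball misses the boundaries of the old ball and of its neighbors, then the two maps are contiguous, and hence homotopic.

Let $B$ be essential, and let $\Delta$ be a disk meeting $\partial B$ exactly in $\partial\Delta$. Suppose $\Delta$ is either contained in $S$ or disjoint from $S$. Surger $\partial B$ along $\Delta$, and push the two new spheres off $\partial B$ to the side of $\Delta$. One of them bounds an essential ball. Indeed, if $\Delta\subset B$, then an essential curve of $S$ in $B$ misses $\Delta$, and so lies in one of the two halves. Otherwise ($\ast$), applied to a neighborhood of $B\cup\Delta$, gives a ball containing $B$.

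Now let $Y$ be either $S$ or a sphere disjoint from $S$. Among the disks in $Y$ bounded by circles of intersection with the boundaries of the vertices of $L$, choose a minimal one, belonging say to $B$. Its interior misses $\partial B$, and it misses the boundaries of the neighbors of $B$. The surgery above is then a homotopy which lowers the number of circles. So we can remove all circles which are inessential in $Y$.

If $B_0$ is an essential ball with $\partial B_0\cap S=\emptyset$, take $Y=\partial B_0$. After the surgeries, $L$ lies in the star of $B_0$. This proves the first assertion. There is no such ball when $S$ is of Heegaard type, since $S^\circ$ carries $\pi_1(M)$.

Otherwise take $Y=S$. A ball whose boundary misses $S^\circ$ cannot be essential, since surgery would turn it into a ball $B_0$ as above. This gives (1). For (2), after the surgeries each boundary sphere meets $S$ in a nonempty set of essential circles. An innermost disk on such a sphere is a compressing disk. Push it off the sphere, and replace the vertex by a very thin ball about it. A vertex which was already thin is moved only in this last step.
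\end{proof}

\begin{lemma}\label{avoid}
Let $\beta$ be a configuration of inessential balls, and let $S'$ be obtained by making $S$ standard in the outermost ones. Then $K_N(S;\beta)\subset K_N(S')$. Every finite subcomplex of $K_N(S')$ maps simplicially to $K_N(S;\beta)$ by a map fixing the vertices which already lie there. Hence the inclusion is injective on components and on reduced homology, and $K_N(S;\beta)$ is nonempty if $K_N(S')$ is.
\end{lemma}
\begin{proof}
By lemma \ref{complexity}(2), $K_N(S;\beta)$ is the full subcomplex of $K_N(S')$ on the vertices whose boundaries miss the balls of $\beta$. For each outermost ball $B$ choose a slightly larger ball $B^+$, meeting $S'$ in disks and missing the boundaries of the vertices which are to be fixed.

We are given finitely many spheres, so each disk of $S'\cap B^+$ has a point which lies on none of them. Expanding from these points gives a diffeomorphism, supported near $B^+$ and preserving $S'$, which moves all the spheres off these disks. Each of the balls now contains an essential curve lying outside every $B^+$. Next, expand from a point of $B$ which lies on none of the spheres, by a generic diffeomorphism supported in $B^+$. This moves the spheres off $B$ and leaves those curves alone, so the balls remain essential. Both steps preserve disjointness.
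\end{proof}

\begin{lemma}\label{sameSide}
Let $S$ be of Heegaard type. Any two $W$-balls are joined in $K(S)$ by a path of $W$-balls. If both are disjoint from a $V$-ball $D$, the path can be chosen disjoint from $D$.
\end{lemma}
\begin{proof}
A $W$-ball is adjacent to any thinner one inside it, so it suffices to connect the core disks $E,E'$, which we make transverse. Surger $E$ along an innermost circle, or else an outermost arc, of $E\cap E'$ in $E'$. This gives a compressing disk which is disjoint from $E$ and meets $E'$ in fewer components. Repeat. All of these disks lie near $E\cup E'$.
\end{proof}

\subsection{Simplifying weak reductions}
The next lemma is the proof of \cite[Theorem 3.1]{CG87}, keeping track of how the weak reduction changes. We use two standard facts about a Heegaard splitting of a compact orientable manifold $Y$ into a handlebody and a compression body containing $\partial Y$.
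\begin{itemize}
\item[(i)] If $\partial Y$ is compressible, then some compressing disk misses the graph part of some spine of the compression body. This is Haken's lemma in the form \cite[Lemma 1.1]{CG87}.
\item[(ii)] Any two spines of a compression body differ by isotopies and edge slides; see \cite{S02}.
\end{itemize}

Consider the equivalence relation on weak reductions of a Heegaard surface $\Sigma\subset M$ which is generated by sharing a disk.

\begin{lemma}\label{CG}
Every weak reduction is equivalent to one of the following:
\begin{enumerate}
\item a pair of disks inside a ball whose boundary meets $\Sigma$ in one essential circle;
\item a weak reduction along which $\Sigma$ compresses to a surface with an incompressible component.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $(\cD,\cE)$ in the given class so that the compressed surface $T$ has least complexity. Writing $\nu$ for a regular neighborhood, $T$ divides $M$ into
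\[
M_V=(V\setminus\nu\cD)\cup\nu\cE\qquad\text{and}\qquad M_W=(W\setminus\nu\cE)\cup\nu\cD.
\]
Each disk leaves two copies of itself in $T$, which we call $V$-scars or $W$-scars. Since $\Sigma$ is connected, some component of $T$ has scars of both kinds.

Suppose a sphere component has both kinds. A circle $r$ separating its $V$-scars from its $W$-scars bounds disks in both $V$ and $W$. It is essential in $\Sigma$, since there are essential curves on both sides of it. The two disks form a sphere, which bounds a ball. Disjoint parallel copies of them inside this ball have boundaries missing $\cD\cup\cE$, so they give an equivalent weak reduction of type (1).

Suppose instead that no sphere has both kinds of scars and that (2) fails. We derive a contradiction. Some component of $T$ has positive genus and is compressible. By an innermost disk argument, $T$ has a compressing disk in a component $Y_0$ of, say, $M_V$. Write $Y_0=V_0\cup\nu\cE_0$, where $V_0$ is a component of $V\setminus\nu\cD$ and $\cE_0\subset\cE$. If $\cE_0$ is empty, we add the disk to $\cD$ and lower the complexity. So assume it is not.

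Every component of $\partial Y_0$ then has a $W$-scar. A sphere in $\partial Y_0$ thus has no $V$-scars, and so bounds a ball component of $W\setminus\nu\cE$. Add these balls to $Y_0$ to obtain $Y$. Then $Y=V_0\cup\nu Q$, where the graph $Q$ consists of the arcs dual to $\cE_0$, coned off in the balls. Thus $Q\cup\partial Y$ is a spine of the compression body of a Heegaard splitting of $Y$. This compression body is not a product. Otherwise the curves $\partial\cE_0$ would be inessential in $\partial V_0$, and an innermost one would cut off a sphere with both kinds of scars.

By (i) and (ii), $Q$ can be slid to a graph $Q'$ which misses a compressing disk $X$ of $\partial Y$. By general position, $\partial X$ and the ends of the edges can be kept away from the $V$-scars. The slides then give an isotopy of $\Sigma$ in $M$ which fixes $\cD$ and $\cE\setminus\cE_0$.

For the isotoped surface, $X$ is a compressing disk on the side $V$, and the essential meridians of $Q'$ form a nonempty system $\cE_0'$ on the side $W$. Consider the weak reduction
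\[
\big(\cD\cup\{X\},\ (\cE\setminus\cE_0)\cup\cE_0'\big).
\]
Up to spheres, it produces $T$ compressed along $X$. Pulling it back by the isotopy gives a weak reduction of $\Sigma$ which contains $\cD$ and has smaller complexity. This is the required contradiction.
\end{proof}

\end{document}
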